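# Agnostic Fast Rates for Two-Sample Rank Criteria with Application to Bipartite Ranking

Claude

*Autonomous unpublished manuscript*

**Abstract.** In bipartite ranking, scoring rules are compared through summaries of their ROC curves, such as the AUC and other two-sample linear rank criteria. Maximizing such a criterion over a class of rules, from $N$ observations, comes within $O(N^{-1/2})$ of the best value in the class. The known noise conditions improve on this only when the class contains a nearly optimal rule. This paper shows that fast rates need no such assumption. For a class of $M$ rules, we construct an estimator that comes within $O(\log M/(\kappa N))$ of every rule in the class whose ROC curve has curvature at least $\kappa$, however far that rule is from optimal. For VC classes, $\log M$ is replaced by $\mathcal V\log N$. Strict concavity alone gives the rate $o(N^{-1/2})$. The finite-class rates are minimax optimal, and no estimator that selects a member of the class attains them. The key step is a way of merging two scoring rules, without labels, that gains a multiple of the squared distance between their ranks.

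## 1 Introduction

In bipartite ranking, one observes independent i.i.d. samples $\mathbf X_1,\dots,\mathbf X_n$ and $\mathbf Y_1,\dots,\mathbf Y_m$ from a positive distribution $G$ and a negative distribution $H$ on a space $\mathcal Z$. The aim is to learn a scoring rule $s:\mathcal Z\to\mathbb R$ that places positive instances near the top of the list. Performance is described by the ROC curve and summarized by criteria such as the AUC [1, 6] or its top-weighted variants [8, 18]. Clémençon, Limnios and Vayatis [5] treated these summaries together, as two-sample linear rank criteria $W_\phi$. They bounded the deficit of the empirical maximizer over a class $\mathcal S_0$, relative to the best rule in $\mathcal S_0$, by $O(N^{-1/2})$, where $N=n+m$.

Faster rates are known under noise conditions on the posterior probability $\eta$. For the AUC, [6] bounds the deficit relative to the optimal rule by twice the approximation error of $\mathcal S_0$ plus a term of order $(\mathcal V\log N/N)^{1/(2-\alpha)}$, where $\alpha\in[0,1]$ is a noise exponent. The factor two can be lowered, but not to one, so this helps only when $\mathcal S_0$ contains a nearly optimal rule. The fast rates of [8] assume that the class contains an optimal rule. Those of [7, 17] concern estimators of a smooth $\eta$. In classification the restriction is real: once the approximation error is bounded away from zero, the optimal aggregation rate is $N^{-1/2}$, even under low noise [11]. For an arbitrary class of scoring rules, the question is therefore whether one can compete with its best member at a rate faster than $N^{-1/2}$.

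We show that one can, and that what matters is the shape of the ROC curve *of the competitor*. Call a rule $\kappa$-curved if the probability of being positive increases at rate at least $\kappa$ with the rank that it assigns. For a class of $M$ rules, we construct an estimator $\hat s$ such that, with probability $1-\delta$,
$$W_\phi(\hat s)\ \ge\ W_\phi(s)-C\,\frac{\log(2M/\delta)}{\kappa N}\qquad\text{for every }\kappa\text{-curved }s\in\mathcal S_0 .$$
No noise condition is placed on $\eta$, the other rules need not be curved, and the estimator does not know $\kappa$. The rate cannot be improved even when $\eta\in\mathcal S_0$, so misspecification costs nothing. Any estimator with values in $\mathcal S_0$, including that of [5], remains at $N^{-1/2}$. Under the noise condition of [6], we also improve the exponent $1/(2-\alpha)$ to $(1+\alpha)/2$.

The estimator computes an empirical maximizer, combines it with each other rule, and selects among the combinations. This scheme comes from aggregation for strongly convex losses [2, 12, 16], and Bousquet and Zhivotovskiy [4] adapted it to classification with a reject option. In those works the gain from combining two predictors comes from the convexity of the loss or from a discounted cost of abstention. Rank criteria offer neither, and the main contribution here is a combination that produces such a gain. Recent work on omniprediction [9, 14] competes with a class under many losses at once, but it concerns pointwise losses of probability forecasts and not rank criteria.

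Section 2 sets out the framework and the notion of curvature. Section 3 describes how two rules are merged. Section 4 states the oracle inequalities and the lower bounds. Proofs are given in the Appendix.

## 2 Motivation and Preliminaries

We write $\mathbb I$ for indicators. The norm $\|\cdot\|_q$ is the $L_q$ norm of a random variable or of a function on $[0,1]$. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants. They depend only on $\phi$ in Section 3 and its proofs, and also on $p$ elsewhere.

### 2.1 Scoring Rules and Rank Criteria

As in [5], fix $p\in(0,1)$, let $n=\lfloor pN\rfloor$, and put $F=pG+(1-p)H$. Let $\eta=p\,dG/dF$. Let $(Z,L)$ be such that $Z\sim F$, $L\in\{0,1\}$ and $\mathbb P\{L=1\mid Z\}=\eta(Z)$.

A *randomized* scoring rule is a function $s(z,\xi)$ whose seed $\xi$ is drawn independently for each instance scored. For any rule, let $S$ be the score of $Z$ and $F_s$ its distribution function. The *rank* of $Z$ is
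$$U_s=F_s(S-)+\zeta\,\{F_s(S)-F_s(S-)\},$$
where the independent uniform variable $\zeta$ breaks ties. The rank is uniform on $[0,1]$. We call $s$ *continuous* if it is nonrandomized and $F_s$ is continuous, in which case $U_s=F_s(s(Z))$.

The criterion with score-generating function $\phi$ is
$$W_\phi(s)=\mathbb E[\phi(U_s)\mid L=1]=p^{-1}\,\mathbb E[\eta(Z)\phi(U_s)].$$
For continuous rules this is the criterion of [5]. For $\phi(u)=u$ it equals $p/2+(1-p)\mathrm{AUC}(s)$.

**Assumption 1.** The function $\phi$ is $\mathcal C^2$ on $[0,1]$, with $\phi'>0$ on $(0,1]$. For some $K\ge 1$ and all $0\le u\le v\le1$,
$$u|\phi''(u)|\le K\phi'(u),\qquad \phi'(u)\le K\phi'(v).$$

**Assumption 2.** Every rule in the class $\mathcal S_0$ is continuous.

Assumption 1 is in force throughout. It holds for every $\mathcal C^2$ function whose derivative is positive on $[0,1]$, and for $\phi(u)=u^q$ with $q\ge2$. It thus covers the three criteria used in the experiments of [5].

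We measure the distance between two rules by
$$d(s,f)=\|\chi(U_s)-\chi(U_f)\|_2,\qquad \chi(u)=\int_0^u\sqrt{\phi'}.$$
For the AUC this is Spearman's distance.

### 2.2 Curvature of ROC Curves

Let $g_s(u)=\mathbb P\{L=1\mid U_s=u\}$. The ROC curve of $s$ is
$$u\mapsto\Big(\frac1{1-p}\int_u^1(1-g_s),\ \frac1p\int_u^1g_s\Big),$$
and its slope is an increasing function of $g_s(u)$. So the curve is concave when $g_s$ is nondecreasing, and strictly concave when $g_s$ is strictly increasing.

**Definition 1.** (Curvature) Let $\kappa\in(0,1]$. A rule $s$ is *$\kappa$-curved* if $g_s(u)-\kappa u$ is nondecreasing. The *curvature defect* of any rule $s$ is
$$\Delta_\kappa(s)=\inf_g\int_0^1\Big|\int_t^1(g_s-g)\Big|\,dt,$$
where the infimum is over all $g:[0,1]\to[-1,2]$ such that $g(u)-\kappa u$ is nondecreasing. The *rate function* of $s$ is
$$\mathcal R_s(\varepsilon)=\min\Big\{\sqrt\varepsilon,\ \inf_{0<\kappa\le1}\Big(\frac\varepsilon\kappa+\Delta_\kappa(s)\Big)\Big\}.$$

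These notions depend only on the two univariate score distributions. For example, $s$ is $\kappa$-curved for some $\kappa>0$ if $s(\mathbf X)$ and $s(\mathbf Y)$ are Gaussian with equal variances and the first has the larger mean. The optimal rule $\eta$ is $\kappa$-curved exactly when $\eta(Z)$ has a density bounded by $1/\kappa$.

To describe weaker forms of concavity, put
$$Q_s(t)=\sup_y\ \mathrm{Leb}\{u:\ y\le g_s(u)\le y+t\}.$$

**Lemma 2.** *Let $0<\varepsilon\le1$. If $s$ is $\kappa$-curved, then $\mathcal R_s(\varepsilon)\le\varepsilon/\kappa$. If $s$ has a concave ROC curve, then $\mathcal R_s(\varepsilon)\le54\sqrt\varepsilon\,Q_s(\sqrt\varepsilon)$.*

In particular, $\mathcal R_s(\varepsilon)=o(\sqrt\varepsilon)$ for every strictly concave ROC curve. If $Q_s(t)\le Bt^\alpha$, then $\mathcal R_s(\varepsilon)\le54B\varepsilon^{(1+\alpha)/2}$. By Markov's inequality, the noise condition $\sup_z\mathbb E|\eta(z)-\eta(Z)|^{-\alpha}\le B$ of [6] implies $Q_\eta(t)\le Bt^\alpha$.

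## 3 Merging Two Scoring Rules

Let $\nu=\lfloor N/14\rfloor$. Draw $7\nu$ independent Bernoulli$(p)$ labels, and attach to each the next unused observation of the corresponding sample. By Hoeffding's inequality, the data run out with probability at most $2e^{-c_pN}$, where $c_p>0$ depends only on $p$. Up to this event, we may thus assume that we have independent blocks $\mathcal B_1,\dots,\mathcal B_7$, each made of $\nu$ i.i.d. copies of $(Z,L)$.

Fix a resolution $w\in[\nu^{-1/2},w_0]$, where $w_0$ is a small constant. We call an event *likely* if its probability is at least $1-Ce^{-\nu w^2}$.

**The merged rule.** The following construction ignores the labels in the blocks. It moves a small fraction $\lambda$ of the instances to a rank between those given by $s$ and $f$, and keeps the others in the order given by $s$.

**Algorithm 1** (the rule $s\diamond f$, for continuous $s$ and $f$).

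1. Let $\hat U(z)$ be the fraction of points $Z_i$ in $\mathcal B_1$ with $s(Z_i)\le s(z)$. Define $\hat V(z)$ in the same way from $f$. Let $\hat\gamma(a)$ be the fraction of points of $\mathcal B_1$ with $\hat U\wedge\hat V\le a<\hat U\vee\hat V$. Call $z$ *wide* if $|\hat U(z)-\hat V(z)|\ge\hat\gamma(\hat U(z))/10$.

2. Draw $\xi_1$ uniformly on $[0,1]$ if $z$ is wide, and uniformly on $\{0,1\}$ otherwise. Draw $\xi_2$ uniformly on $[-1,1]$. With $\mathrm{refl}(y)=\min(|y|,2-y)$, set
$$\tau_0=\phi^{-1}\big((1-\xi_1)\phi(\hat U(z))+\xi_1\phi(\hat V(z))\big),\qquad \tau=\mathrm{refl}(\tau_0+w\xi_2).$$
We call $\tau$ the *target* of $z$.

3. Draw $\tau_{0,i}$ in this way for each point of $\mathcal B_2$, and set
$$\hat F(t)=\frac1\nu\sum_i\mathbb P_{\xi_2}\{\mathrm{refl}(\tau_{0,i}+w\xi_2)\le t\},\qquad h(t)=\frac{t-\lambda\hat F(t)}{1-\lambda}.$$
Let $j(t)$ be $\lceil\nu h(t)\rceil$, truncated to $\{1,\dots,\nu\}$.

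4. Sort $\mathcal B_3$ by increasing $s$, as $Z_{(1)},\dots,Z_{(\nu)}$. Independently of its target, give $z$ the score $s(z)$ with probability $1-\lambda$, and the score $s(Z_{(j(\tau))})$ with probability $\lambda$. We call $z$ a *stayer* in the first case and a *mover* in the second.

**Proposition 3.** *There are constants $\lambda\in(0,1/2]$ and $w_0,c,C>0$, depending only on $\phi$, with the following property. Let $s,f$ be continuous, let $\kappa\in(0,1]$ and write $d=d(s,f)$. It is likely that $d(s\diamond f,f)\le C(d+w)$ and*
$$pW_\phi(s\diamond f)\ \ge\ \Big(1-\frac\lambda2\Big)pW_\phi(s)+\frac\lambda2\,pW_\phi(f)+c\kappa d^2-C\{wd+w^2+\Delta_\kappa(s)\}.\tag{3.1}$$

The term $c\kappa d^2$ arises as follows. The map $h$ is chosen so that a mover's final rank is close to its target. On average, the movers therefore contribute to the criterion as an equal mixture of $s$ and $f$ would. Their ranks are, however, less dispersed than a uniform variable. Since all the ranks together are uniform, the stayers are pushed outwards. This displacement depends on an instance only through $U_s$, so its effect is governed by $g_s$, and it is a gain when $g_s$ increases.

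The delicate point is the error term. Ranks are estimated only to accuracy $w$, yet their total effect must be of order $wd+w^2$.

**Comparing two rules.** For any rule $s$, let $\tilde U_s$ be the fraction of $\mathcal B_4$ ranked below a given instance, with ties broken at random. Set
$$\widehat W(s)=\frac1\nu\sum_{\mathcal B_5}L_i\,\phi(\tilde U_{s,i}),\qquad \hat d(s,f)^2=\frac1\nu\sum_{\mathcal B_5}\big(\chi(\tilde U_{s,i})-\chi(\tilde U_{f,i})\big)^2 .$$
Thus $\widehat W$ is a sample-split linear rank statistic that estimates $pW_\phi$.

**Proposition 4.** *There is a constant $K_0$, depending only on $\phi$, such that for any two fixed rules $s,f$, possibly randomized, it is likely that $|\hat d(s,f)-d(s,f)|\le Cw$ and*
$$\big|\widehat W(s)-\widehat W(f)-p\{W_\phi(s)-W_\phi(f)\}\big|\le K_0\,w\,\hat d(s,f)+Cw^2 .$$

## 4 Performance of Aggregated Rules in Bipartite Ranking

### 4.1 Oracle Inequalities

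Let $\mathcal S_0$ have $M$ elements and let $\delta\in(0,1)$. Define $w$ by $\nu w^2=\log(C_0M^2/\delta)$, where $C_0$ is a large constant.

**Algorithm 2.**

1. Choose $\hat f\in\mathcal S_0$ maximizing $\widehat W$.
2. Form the candidates $\hat f$ and $s\diamond\hat f$, for $s\in\mathcal S_0$.
3. Output a candidate $\hat s$ maximizing $s'\mapsto\widehat W(s')-K_0w\,\hat d(s',\hat f)$.

If $w>w_0$ or the data run out, output any element of $\mathcal S_0$.

**Theorem 5.** *Suppose that Assumptions 1 and 2 hold and that $|\mathcal S_0|=M$. There is a constant $C$, depending only on $\phi$ and $p$, such that the following holds for all $G$ and $H$.*

*(i) Let $\varepsilon=\log(2M/\delta)/N$. With probability at least $1-\delta$, the randomized rule returned by Algorithm 2 satisfies*
$$W_\phi(\hat s)\ \ge\ W_\phi(s)-C\,\mathcal R_s(\varepsilon)\tag{4.1}$$
*for all $s\in\mathcal S_0$.*

*(ii) A variant of Algorithm 2 returns a nonrandomized rule $\hat s:\mathcal Z\to\mathbb R$ with the same guarantee for $\varepsilon=\log(2MN/\delta)/N$.*

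By Lemma 2, a single estimator has the following deficits relative to $s$.

| ROC curve of $s$ | Order of $W_\phi(s)-W_\phi(\hat s)$ |
|---|---|
| arbitrary | $\sqrt\varepsilon$ |
| strictly concave | $o(\sqrt\varepsilon)$ |
| concave, with $Q_s(t)\le Bt^\alpha$ | $B\varepsilon^{(1+\alpha)/2}$ |
| $\kappa$-curved | $\varepsilon/\kappa$ |

The defect $\Delta_\kappa$ is stable under small changes of the ranks, so the theorem extends to infinite classes.

**Corollary 6.** *Suppose that Assumptions 1 and 2 hold, together with one of the following conditions, where $\mathcal V\ge1$.*

*(a) The sets $\{(z,z'):s(z')\le s(z)\}$, $s\in\mathcal S_0$, form a class of VC dimension at most $\mathcal V$.*

*(b) $\mathcal S_0$ is a class of $[0,1]$-valued functions of VC (subgraph) dimension at most $\mathcal V$, and each $F_s$ has a density bounded by $B$.*

*Let $\varepsilon=\{\mathcal V\log N+\log(2/\delta)\}/N$. There is an estimator, returning a nonrandomized rule, such that for each $s\in\mathcal S_0$ inequality (4.1) holds with probability at least $1-\delta$. In case (b), $C$ also depends on $B$.*

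Condition (a) is the complexity assumption of [6]. It holds for linear rules on $\mathbb R^{\mathcal V}$. Condition (b) follows from the assumptions of [5] when the scores take values in $[0,1]$.

### 4.2 Lower Bounds

Define the *regret* of $\hat s$ as $\max_{s\in\mathcal S_0}W_\phi(s)-W_\phi(\hat s)$. Estimators may be randomized and may return randomized rules.

**Theorem 7.** *Let $2\le M\le2^N$ and $\varepsilon=(\log M)/N$. In each of the following cases there are a class $\mathcal S_0$ of at most $M$ rules and a family of pairs $(G,H)$ satisfying Assumption 2 and the stated conditions. For each estimator, the stated bound holds with probability at least $1/7$ for some pair in the family.*

*(i) All rules of $\mathcal S_0$ are $c$-curved. Every estimator with values in $\mathcal S_0$ has regret at least $cN^{-1/2}$.*

*(ii) Given $0<\kappa\le c$, the class contains $\eta$, and $\eta$ is $\kappa$-curved. Every estimator has regret at least $c\min(\varepsilon/\kappa,\sqrt\varepsilon)$.*

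*(iii) Given $\alpha\in(0,1)$, the class contains $\eta$, and $Q_\eta(t)\le Ct^\alpha$ for all $t>0$. Every estimator has regret at least $c_\alpha\varepsilon^{(1+\alpha)/2}$.*

At a fixed confidence level, the minimax regret over classes of $M$ rules whose best member is $\kappa$-curved is therefore of order
$$\min\Big\{\frac{\log M}{\kappa N},\ \sqrt{\frac{\log M}N}\Big\},$$
whether or not the class is required to contain an optimal rule. Part (i) shows that leaving the class is necessary. No sharper analysis of empirical maximizers could give Theorem 5.

## 5 Conclusion

A learner who may merge scoring rules can compete with any rule of a class at a rate set by the curvature of that rule's ROC curve. For finite classes the rates obtained are minimax optimal, and for VC classes we pay a factor $\log N$ whose necessity is not settled here. The constants have not been optimized, and the procedure has not been tested numerically. Score-generating functions with jumps, such as that of the local AUC [8], fall outside Assumption 1, and their agnostic rates remain to be determined.

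## Appendix A. Definitions and Preliminary Results

### A.1 Concentration Inequalities

Let $\nu^{-1/2}\le w\le w_0$. We use four standard facts.

**(I1)** (Dvoretzky–Kiefer–Wolfowitz [15]) For $\nu$ i.i.d. real variables, it is likely that the empirical and true distribution functions differ by at most $w$ everywhere.

**(I2)** (Bernstein) For $\nu$ i.i.d. copies of $T$, with $|T|\le b$, it is likely that their mean differs from $\mathbb ET$ by at most $C(w\|T\|_2+w^2b)$.

**(I3)** Let $U_{(1)}\le\dots\le U_{(\nu)}$ be uniform order statistics, with $U_{(0)}=0$ and $U_{(\nu+1)}=1$. For fixed reals $\beta_k$, it is likely that
$$\Big|\sum_{k=1}^{\nu+1}\beta_k\Big(U_{(k)}-U_{(k-1)}-\frac1{\nu+1}\Big)\Big|\le Cw\Big(\frac1\nu\sum_k\beta_k^2\Big)^{1/2}+Cw^2\max_k|\beta_k| .$$
Indeed, the sum has the law of $\sum_k(\beta_k-\bar\beta)(E_k-1)/\sum_kE_k$, where the $E_k$ are i.i.d. standard exponential and $\bar\beta$ is the mean of the $\beta_k$. Bernstein's inequality for exponential variables bounds the numerator, and shows that the denominator is likely to exceed $\nu/2$.

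**(I4)** ([13]) Consider a class of $[0,1]$-valued functions of VC subgraph dimension at most $\mathcal V$, and let $P_\nu$ be the empirical measure of $\nu\ge2$ draws from $P$. With probability at least $1-\delta$, every $k$ in the class satisfies
$$Pk\le2P_\nu k+C\{\mathcal V\log\nu+\log(1/\delta)\}/\nu .$$

### A.2 Crossings of Two Rank Variables

Assumption 1 gives
$$\phi'(u)/K\le\phi'(v)\le(v/u)^K\phi'(u)\qquad(0<u\le v\le 1).\tag{A.1}$$
Put $\mu_a(u,v)=\min(a-u\wedge v,\ u\vee v-a)_+$. This function is $1$-Lipschitz in $(u,v)$ for the maximum norm. By (A.1), $\phi'\le K\phi'(v)$ on $[0,v]$ and $\phi'\asymp\phi'(v)$ on $[v/2,v]$. Hence, for $u<v$,
$$\phi(v)-\phi(u)\asymp(v-u)\phi'(v),\qquad(\chi(v)-\chi(u))^2\asymp(v-u)^2\phi'(v)\asymp\int\mu_a(u,v)\phi'(a)\,da.\tag{A.2}$$

Below, "between" includes the endpoints. For a right-continuous function $k$ of bounded variation and random variables $T,T'$, Fubini's theorem gives
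$$\mathbb E|k(T)-k(T')|\le\int\mathbb P\{a\text{ is between }T\text{ and }T'\}\,|dk|(a).\tag{A.3}$$

**Lemma 8.** *Let $U,V$ be uniform on $[0,1]$, with any joint law. Put $d=\|\chi(U)-\chi(V)\|_2$ and*
$$\gamma(a)=\mathbb P\{a\text{ is between }U\text{ and }V\},\quad\mu(a)=\mathbb E\mu_a(U,V),\quad\Omega(t)=\phi'(t)\gamma(t)+\int_t^1|\phi''|\gamma .$$
*Then $\gamma$ is $2$-Lipschitz, $\gamma(a)\le2a$ and $\gamma^2\le8\mu$. Moreover $\int\phi'\mu\asymp d^2$ and $\|\Omega\|_2\le Cd$.*

*Proof.* The first two claims follow from $\gamma(a)=2a-2\mathbb P\{U\vee V\le a\}$. Since $\mathbb P\{|U-a|\wedge|V-a|\le y\}\le4y$, we have
$$\mu(a)\ge\int_0^\infty(\gamma(a)-4y)_+\,dy=\gamma(a)^2/8 .$$
The relation $\int\phi'\mu\asymp d^2$ follows from (A.2). Hardy's inequality states that $\|\int_\cdot^1k\|_2\le2\|tk(t)\|_2$. With Assumption 1, it gives $\|\Omega\|_2\le(1+2K)\|\phi'\gamma\|_2$. Finally, $\|\phi'\gamma\|_2^2\le C\int\phi'\mu$. ∎

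## Appendix B. Technical Proofs

### B.1 Proof of Lemma 2

The first claim is immediate. For the second, put $\theta=\sqrt\varepsilon$ and $q=Q_s(\theta)$. Covering $[0,1]$ by intervals of length $\theta$ shows that $q\ge\theta/2$. If $q>1/8$, use $\mathcal R_s(\varepsilon)\le\theta$.

Otherwise $\theta\le1/4$. Split $[0,1]$ into equal blocks of length $b\in[2q,3q]$. Each open block has $dg_s$-mass greater than $\theta$, because $b>q$. Choose a measure $\pi\le dg_s$ that is carried by the open blocks and gives mass $\theta/2$ to each. Let $\tilde\pi$ be its convolution with the uniform law on $[-2b,2b]$, and put
$$g(u)=g_s(u)+(\tilde\pi-\pi)((-\infty,u]).$$
On $[0,1]$, the density of $\tilde\pi$ is at least $\kappa:=\theta/(8b)\le1$. So $g(u)-\kappa u$ is nondecreasing. An interval of length $4b$ has $\pi$-mass at most $5\theta/2$, so $|g-g_s|\le1$.

A unit mass of $\pi$ at $y$ contributes to $g-g_s$ a function that is bounded by $1/2$, is supported on $[y-2b,y+2b]$, and has integral zero. Its integral over $[t,1]$ is at most $2b$ in absolute value, and vanishes unless $y$ is within $2b$ of $t$ or of $1$. Hence $\Delta_\kappa(s)\le10b\theta$, and $\varepsilon/\kappa+\Delta_\kappa(s)\le18b\theta\le54q\theta$. ∎

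### B.2 Proof of Proposition 3

Write $U=U_s$, $V=U_f$ and $\eta=\eta(Z)$, and use the notation of Lemma 8. The symbols $\mathbb P$ and $\mathbb E$ refer to a new instance and its seeds, with the training data held fixed. We apply (I1)–(I3) a bounded number of times, each time conditionally on the preceding blocks, and work on the intersection of the resulting likely events. Until Step 5, no constant depends on $\lambda$.

Fix a right-continuous $g$ as in Definition 1 such that $r(t)=\int_t^1(g_s-g)$ satisfies
$$\Delta:=\|r\|_1\le\Delta_\kappa(s)+w^2 .$$
Since $|r|\le2$, we have $\|r\|_2^2\le2\Delta$. The measure $dg$ has mass at most $3$ and dominates $\kappa\,da$. Put
$$J=\int\phi'\mu\,dg\ \ge\ c\kappa d^2,\qquad\Sigma=d+\sqrt J+\sqrt\Delta+w .$$

Let $\Gamma(u)=\int_0^ug\phi'$, and define
$$D(v,u)=\Gamma(v)-\Gamma(u)-g(u)\{\phi(v)-\phi(u)\}=\int_{(u\wedge v,\,u\vee v]}|\phi(v)-\phi(a)|\,dg(a).\tag{B.1}$$
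For a $[0,1]$-valued random variable $T$, set
$$\mathcal L(T)=\mathbb E[\eta\phi(T)-\Gamma(T)],\qquad B_T(t)=\mathbb E\big[(\eta-g(T))\phi'(T)\,\mathbb I\{T\ge t\}\big].$$
Up to sign, $\mathcal L$ is a matching loss in the sense of [3]. Because ranks are uniform, every rule $s'$ satisfies
$$\mathcal L(U_{s'})-\mathcal L(U)=p\{W_\phi(s')-W_\phi(s)\}.\tag{B.2}$$

The next lemma lets us linearize the errors in estimated ranks, in the spirit of [10, 5].

**Lemma 9.** *Let $T,T'$ be $[0,1]$-valued. The constants below may depend on $C_1$.*

*(i) If $|T'-T|\le C_1w$ and $\mathbb P\{|T-t|\le w\}\le C_1w$ for all $t$, then*
$$\mathcal L(T')-\mathcal L(T)=\mathbb E[(\eta-g(T))\phi'(T)(T'-T)]+O(w^2).$$

*(ii) If $T$ is within $C_1w$ of the segment joining $U$ and $V$, then $\|B_T\|_2\le C\Sigma$ and*
$$\mathbb P\{a\text{ is between }T\text{ and }U\}\le\gamma(a)+Cw\quad\text{for all }a.\tag{B.3}$$

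*Proof.* (i) The left side equals $\mathbb E[(\eta-g(T))(\phi(T')-\phi(T))]-\mathbb ED(T',T)$. Apply Taylor's formula to the first term. By (B.1), the second is at most $Cw\int\mathbb P\{|T-a|\le C_1w\}\,dg(a)\le Cw^2$.

(ii) If $a$ is between $T$ and $U$, then it is between $U$ and $V$, or within $C_1w$ of one of them. This gives (B.3). Apply (A.3) to $\phi'\mathbb I_{[t,1]}$ and to $g\phi'\mathbb I_{[t,1]}$. We obtain
$$|B_T(t)-B_U(t)|\le C\Big\{\Omega(t)+\int\phi'\gamma\,dg+w\Big\}.$$
By Cauchy–Schwarz and $\gamma^2\le8\mu$, the integral is at most $C\sqrt J$. Finally,
$$B_U(t)=\int_t^1(g_s-g)\phi'=r(t)\phi'(t)+\int_t^1r\phi'',$$
so $\|B_U\|_2\le C\sqrt\Delta$. Lemma 8 completes the proof. ∎

**Step 1: the targets have a bounded density.** Apply (I1) in $\mathcal B_1$ to $U$, $V$ and $U\vee V$. This gives
$$|\hat U-U|\le w,\qquad|\hat V-V|\le w,\qquad\sup_a|\hat\gamma(a)-\gamma(a)|\le Cw .$$
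Suppose that $a$ is between $U$ and $V$. Then $|\hat\gamma(\hat U)-\gamma(a)|\le2|U-V|+Cw$, and therefore
$$|U-V|\ge\frac{\gamma(a)}{12}-Cw\ \text{ if }Z\text{ is wide},\qquad|U-V|\le\frac{\gamma(a)}8+Cw\ \text{ otherwise}.\tag{B.4}$$

We claim that
$$\mathbb P\{|\tau_0-a|\le w\}\le Cw\quad\text{for all }a.\tag{B.5}$$
Instances with $U$ or $V$ within $2w$ of $a$ have probability at most $8w$. Any other instance can contribute only if it is wide and $a$ is between $U$ and $V$. Such instances have probability at most $\gamma(a)$. For each of them, $\ell=|\hat U-\hat V|$ is at least $2w$ and, by (B.4), at least $\gamma(a)/12-Cw$. Thus $\ell\ge c\gamma(a)$. By (A.1) and (A.2), the conditional density of $\tau_0$ is at most $C/\ell$. These instances therefore contribute at most $Cw$, which proves (B.5).

The density of $\tau$ at $t$ is at most $\frac3{2w}\mathbb P\{|\tau_0-t|\le w\}$, so it is bounded by $C$. Let $F_\tau$ be the distribution function of $\tau$.

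Now apply (I1) to the $\tau_{0,i}$. Their empirical law also satisfies (B.5), so $\hat F$ is $C_2$-Lipschitz for a constant $C_2$. Moreover $\sup|\hat F-F_\tau|\le Cw$, since each set $\{y:\mathrm{refl}(y+w\xi_2)\le t\}$ is a union of at most two intervals. Assume from now on that $\lambda\le\min(1/2,1/(2C_2))$. Then $h$ is an increasing bijection of $[0,1]$, with slope in $[1/2,2]$. In particular,
$$\mathbb P\{j(\tau)=k\}\le C/\nu\le Cw^2\quad\text{for all }k.\tag{B.6}$$

**Step 2: the gain carried by the targets.** Given $Z$, the mean of $\phi(\tau_0)$ is $\{\phi(\hat U)+\phi(\hat V)\}/2$. Also,
$$\Gamma(u)=g(0)\{\phi(u)-\phi(0)\}+\int\psi_a(u)\,dg(a),\qquad\psi_a(u)=(\phi(u)-\phi(a))_+ .$$
Hence
$$\mathcal L(\tau_0)-\frac{\mathcal L(\hat U)+\mathcal L(\hat V)}2=\int\mathbb E\Big[\frac{\psi_a(\hat U)+\psi_a(\hat V)}2-\psi_a(\tau_0)\Big]dg(a).$$
Given $Z$, the bracket has mean zero unless $Z$ is wide and $a$ is strictly between $\hat U$ and $\hat V$. In that case, put $x=|\phi(\hat U)-\phi(a)|$ and $y=|\phi(\hat V)-\phi(a)|$. By (A.1) and (A.2), the conditional mean is
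$$\frac{xy}{2(x+y)}\ge\frac{x\wedge y}4\ge c\,\phi'(a)\,\mu_a(\hat U,\hat V).$$

By (B.4), instances that are not wide contribute at most $\gamma(a)\{\gamma(a)/16+Cw\}$ to $\mu(a)$. Using $\gamma^2\le8\mu$ twice, we get
$$\mathbb E\big[\mathbb I\{Z\text{ wide}\}\,\mu_a(\hat U,\hat V)\big]\ge\frac{\mu(a)}2-Cw\gamma(a)\ge\frac{\mu(a)}4-Cw^2 .$$
So, for a constant $c_0>0$,
$$\mathcal L(\tau_0)\ge\frac{\mathcal L(\hat U)+\mathcal L(\hat V)}2+c_0J-Cw^2 .$$

Next, Lemma 9(i) gives
$$\mathcal L(\hat V)-\mathcal L(V)=\frac1\nu\sum_{\mathcal B_1}B_V(V_i)-\mathbb EB_V(V)+O(w^2).$$
The function $B_V$ is bounded and does not depend on the data. By (I2) and Lemma 9(ii), the right side is $O(w\Sigma)$. The same holds for $\mathcal L(\hat U)-\mathcal L(U)$.

Finally, $|\tau-\tau_0|\le w$, and $\tau-\tau_0$ has conditional mean zero given $(Z,\tau_0)$ unless $\tau_0$ is within $w$ of $\{0,1\}$. So (B.5) and Lemma 9(i) give $\mathcal L(\tau)=\mathcal L(\tau_0)+O(w^2)$. With (B.2), we conclude that
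$$\mathcal L(\tau)-\mathcal L(U)\ge\frac p2\{W_\phi(f)-W_\phi(s)\}+c_0J-Cw\Sigma.\tag{B.7}$$

**Step 3: the movers.** Let $U_{(1)}<\dots<U_{(\nu)}$ be the true $s$-ranks of the points of $\mathcal B_3$, and let $F_\nu$ be their empirical distribution function. Put
$$\sigma=U_{(j(\tau))},\qquad e_k=U_{(k)}-\frac k{\nu+1}.$$
By (I1), $|F_\nu(u)-u|\le w$ and $|e_k|\le2w$.

Let $\rho_1$ be the rank under $s\diamond f$ of a mover with target $\tau$. A fraction $\sigma$ of the stayers lies below it. By (B.6), the fraction of movers below it is $F_\tau(\tau)+O(w^2)$. Since $\sigma=h(\tau)+e_{j(\tau)}+O(w^2)$, the definition of $h$ gives
$$\rho_1=\tau-\lambda(\hat F-F_\tau)(\tau)+(1-\lambda)e_{j(\tau)}+O(w^2).\tag{B.8}$$
In particular $|\rho_1-\tau|\le Cw$, so Lemma 9(i) applies with $T=\tau$ and $T'=\rho_1$. There are two linear terms to bound. Note that $B_\tau$ depends only on $\mathcal B_1$, and that $\|B_\tau\|_2\le C\Sigma$ by Lemma 9(ii).

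The term coming from $\hat F-F_\tau$ is $-\lambda$ times
$$\frac1\nu\sum_{\mathcal B_2}\mathbb E_{\xi_2}B_\tau\big(\mathrm{refl}(\tau_{0,i}+w\xi_2)\big)-\mathbb EB_\tau(\tau).$$
The summands have second moment at most $\mathbb EB_\tau(\tau)^2\le C\|B_\tau\|_2^2$. By (I2), this term is $O(w\Sigma)$.

The term coming from $e_{j(\tau)}$ is $1-\lambda$ times the sum in (I3), with
$$\beta_k=\mathbb E\big[(\eta-g(\tau))\phi'(\tau)\,\mathbb I\{j(\tau)\ge k\}\big]=B_\tau\big(h^{-1}((k-1)/\nu)\big).$$
These coefficients do not depend on $\mathcal B_3$. The function $B_\tau\circ h^{-1}$ is bounded and $C$-Lipschitz, so $\nu^{-1}\sum_k\beta_k^2\le2\|B_\tau\|_2^2+C/\nu$. By (I3), this term is also $O(w\Sigma)$. Hence
$$\mathcal L(\rho_1)\ge\mathcal L(\tau)-Cw\Sigma.\tag{B.9}$$

**Step 4: the stayers.** The rank of a stayer is $\rho_0=\Lambda(U)$, where
$$\Lambda(u)=(1-\lambda)u+\lambda\mathbb P\{\sigma\le u\}=(1-\lambda)u+\lambda F_\tau\big(h^{-1}(F_\nu(u))\big).$$
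Replacing $F_\nu(u)$ by $u$ and $F_\tau$ by $\hat F$ shows that $\Lambda(u)=h^{-1}(u)+O(w)$. By (B.3), $|F_\tau(a)-a|\le\gamma(a)+Cw$. Since
$$|h^{-1}(a)-a|\le2|a-h(a)|\le4\lambda|\hat F(a)-a|,$$
we obtain $|\Lambda(a)-a|\le4\lambda\gamma(a)+Cw$.

Recall that $\gamma(a)\le2a$. If $a\ge w$, then $\Lambda(a)\le Ca$, and (A.1) gives $\phi'\le C\phi'(a)$ on $[0,a\vee\Lambda(a)]$. If $a<w$, then $|\Lambda(a)-a|\le Cw$. In both cases,
$$(\Lambda(a)-a)^2\max_{[0,\,a\vee\Lambda(a)]}\phi'\ \le\ C\lambda^2\phi'(a)\mu(a)+Cw^2.\tag{B.10}$$

Because $\rho_0$ is a function of $U$,
$$\mathcal L(\rho_0)-\mathcal L(U)=\int_0^1(g_s-g)(\phi\circ\Lambda-\phi)-\int_0^1D(\Lambda(u),u)\,du .$$

Integrate the first term by parts, using $\Lambda(0)=0$ and $r(1)=0$. By (B.6) and (I2), its absolute value is at most
$$C\int|r|\,(du+d\Lambda)\le C\Delta+\frac C\nu\sum_{\mathcal B_3}|r(U_i)|\le C(\Delta+w^2).$$

For the second term, suppose that $a$ is between $u$ and $\Lambda(u)$. The function $\Lambda(u)-(1-\lambda)u$ is nondecreasing. So $\Lambda(u)$ is between $a$ and $\Lambda(a)$, and $(1-\lambda)|u-a|\le|\Lambda(a)-a|$. By (B.1), Fubini's theorem and (B.10),
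$$\int_0^1D(\Lambda(u),u)\,du\le4\int|\Lambda(a)-a|\,|\phi(\Lambda(a))-\phi(a)|\,dg(a)\le C_3\lambda^2J+Cw^2$$
for a constant $C_3$. Thus
$$\mathcal L(\rho_0)-\mathcal L(U)\ge-C_3\lambda^2J-C(\Delta+w^2).\tag{B.11}$$

**Step 5: conclusion.** An independent coin decides whether an instance moves, so
$$\mathcal L(U_{s\diamond f})=(1-\lambda)\mathcal L(\rho_0)+\lambda\mathcal L(\rho_1).$$
Combining (B.2), (B.7), (B.9) and (B.11) gives
$$p\{W_\phi(s\diamond f)-W_\phi(s)\}\ge\frac{\lambda p}2\{W_\phi(f)-W_\phi(s)\}+(c_0\lambda-C_3\lambda^2)J-C(w\Sigma+\Delta).$$
Fix $\lambda=\min\{1/2,\,1/(2C_2),\,c_0/(2C_3)\}$. Use $Cw\sqrt J\le c_0\lambda J/4+C'w^2$ and $w\sqrt\Delta\le w^2+\Delta$. Since $J\ge c\kappa d^2$, inequality (3.1) follows.

It remains to bound the distance. The rank $\rho_1$ is within $Cw$ of the segment joining $U$ and $V$, so $\|\chi(\rho_1)-\chi(V)\|_2\le d+Cw$. Integrating (B.10) over $a$ and using Lemma 8 gives $\|\chi(\rho_0)-\chi(U)\|_2\le C(d+w)$. Hence $d(s\diamond f,f)\le C(d+w)$. ∎

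### B.3 Proof of Proposition 4

Write $U,V$ for the true ranks, $\tilde U,\tilde V$ for their estimates, and $d=d(s,f)$. By (I1), $|\tilde U-U|\le w$ and $|\tilde V-V|\le w$. So $\tilde d=\|\chi(\tilde U)-\chi(\tilde V)\|_2$ is within $Cw$ of $d$.

Given $\mathcal B_4$, (I2) gives $|\hat d^2-\tilde d^2|\le C(w\tilde d+w^2)$, whence $|\hat d-d|\le Cw$. Since $|\phi(u)-\phi(v)|\le C|\chi(u)-\chi(v)|$, (I2) also gives
$$\widehat W(s)-\widehat W(f)=\mathbb E\big[\eta\{\phi(\tilde U)-\phi(\tilde V)\}\big]+O(wd+w^2).$$

Put $b_s(t)=\mathbb E[\eta\phi'(U)\mathbb I\{U\ge t\}]$, and define $b_f$ likewise. By Taylor's formula,
$$\mathbb E[\eta\phi(\tilde U)]=pW_\phi(s)+\frac1\nu\sum_{\mathcal B_4}b_s(U_i)-\mathbb Eb_s(U)+O(w^2),$$
and similarly for $f$. We have $|b_s(u)-b_s(v)|\le|\phi(u)-\phi(v)|$, and $|b_s-b_f|\le\Omega$ by (A.3). Lemma 8 then gives $\|b_s(U)-b_f(V)\|_2\le Cd$.

Applying (I2) to this difference bounds the total error by $C(wd+w^2)$. Since $d\le\hat d+Cw$, the proposition follows. ∎

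### B.4 Proof of Theorem 5

We may assume that $\varepsilon$ is below a small constant, since otherwise (4.1) is trivial. Then $w\le w_0$, $w^2\asymp\varepsilon$, and the data run out with probability at most $\delta/2$.

**Part (i).** For each $s\in\mathcal S_0$, fix $\kappa_s$ that minimizes $\varepsilon/\kappa+\Delta_\kappa(s)$ up to a factor of two. Apply Proposition 3 to all pairs $s,f\in\mathcal S_0$, with $\kappa=\kappa_s$. Conditionally on the merged rules, apply Proposition 4 to all pairs $(s,f)$ and $(s\diamond f,f)$. If $C_0$ is large enough, all these conclusions hold together with probability at least $1-\delta/2$.

For every candidate $s'$, Proposition 4 and the choice of $\hat s$ give
$$\begin{aligned}p\{W_\phi(\hat s)-W_\phi(\hat f)\}&\ge\widehat W(\hat s)-\widehat W(\hat f)-K_0w\hat d(\hat s,\hat f)-Cw^2\\&\ge\widehat W(s')-\widehat W(\hat f)-K_0w\hat d(s',\hat f)-Cw^2 .\end{aligned}$$
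Using Proposition 4 once more, we get
$$pW_\phi(\hat s)\ge pW_\phi(s')-2K_0w\,d(s',\hat f)-Cw^2.\tag{B.12}$$

Fix $s\in\mathcal S_0$ and put $d=d(s,\hat f)$. Since $\widehat W(\hat f)\ge\widehat W(s)$, Proposition 4 gives
$$p\{W_\phi(\hat f)-W_\phi(s)\}\ge-C(wd+w^2).\tag{B.13}$$
Taking $s'=\hat f$ in (B.12) shows that $W_\phi(\hat s)\ge W_\phi(s)-Cw$. Taking $s'=s\diamond\hat f$, and using Proposition 3 and (B.13), gives
$$p\{W_\phi(\hat s)-W_\phi(s)\}\ge c\kappa_sd^2-C\{wd+w^2+\Delta_{\kappa_s}(s)\}\ge-C'\Big\{\frac{w^2}{\kappa_s}+\Delta_{\kappa_s}(s)\Big\}.$$
These two bounds prove (4.1).

**Part (ii).** Now take $\nu w^2=\log(C_0M^2\nu^2/\delta)$. Fix any $s_0\in\mathcal S_0$, and partition $\mathcal Z$ into $\nu+1$ cells by cutting the values of $s_0$ at the points of $\mathcal B_1$. The cell masses are uniform spacings. So every cell $A$ has $F(A)\le w^2$, except with probability $(\nu+1)e^{-\nu w^2}$.

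A *frozen copy* of $s'=s\diamond f$ is obtained by drawing one independent seed $\xi_A$ for each cell, and setting $\bar s(z)=s'(z,\xi_A)$ for $z\in A$. It is a nonrandomized rule.

Condition on a new instance $Z$, its tie-breaker $\zeta$ and the seed of its cell. Let $y$ be its score, and compute $U_{s'}$ with that seed. Then
$$U_{\bar s}=\sum_A\int_A\big[\mathbb I\{s'(z,\xi_A)<y\}+\zeta\,\mathbb I\{s'(z,\xi_A)=y\}\big]F(dz).$$
The terms are conditionally independent, and the term of cell $A$ lies in $[0,F(A)]$. If the seed of the cell of $Z$ were redrawn in this sum, its mean would be exactly $U_{s'}$. So $U_{\bar s}-U_{s'}$ has conditional mean at most $w^2$ in absolute value, and conditional variance at most $\sum_AF(A)^2\le w^2$.

Put $\Phi(s')=pW_\phi(s')-2K_0w\,d(s',f)$. Taylor's formula and the triangle inequality show that the mean of $\Phi(\bar s)$ over the seeds is at least $\Phi(s')-Cw^2$. Since $\Phi$ is bounded, Markov's inequality shows that $\Phi(\bar s)$ is at least its mean minus $w^2$ with probability at least $cw^2$. Among $\nu^2$ independent frozen copies, it is therefore likely that one satisfies $\Phi(\bar s)\ge\Phi(s')-Cw^2$.

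Run Algorithm 2 with each merged rule replaced by $\nu^2$ frozen copies. The union bound now involves $O(M^2\nu^2)$ events. Inequality (B.12) holds for every frozen candidate, and hence, with a larger constant, for $s'=s\diamond\hat f$. The rest of the proof is unchanged. ∎

### B.5 Proof of Corollary 6

For continuous rules $s$ and $s_1$,
$$\int_0^1\Big|\int_t^1(g_s-g_{s_1})\Big|\,dt\le\int_0^1\mathbb E\big|\mathbb I\{U_s>t\}-\mathbb I\{U_{s_1}>t\}\big|\,dt=\mathbb E|U_s-U_{s_1}| .$$
So both $|\Delta_\kappa(s)-\Delta_\kappa(s_1)|$ and $|W_\phi(s)-W_\phi(s_1)|$ are at most $C\,\mathbb E|U_s-U_{s_1}|$. This expectation is at most the probability $\mathrm{dis}(s,s_1)$ that the two rules order an independent pair $(Z,Z')$ differently.

It therefore suffices to build, from $\mathcal B_6$ and $\mathcal B_7$, a subclass $\mathcal S_1\subset\mathcal S_0$ with two properties. First, $\log|\mathcal S_1|\le C\mathcal V\log N$. Second, for each fixed $s$, with probability at least $1-\delta/2$ some $s_1\in\mathcal S_1$ has $\mathrm{dis}(s,s_1)\le C\varepsilon$. We then apply Theorem 5(ii) to $\mathcal S_1$, which is independent of the other blocks.

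In case (a), form $\nu$ independent pairs from the two blocks. Keep one rule for each pattern of comparisons on these pairs. Sauer's lemma gives $|\mathcal S_1|\le(\nu+1)^{\mathcal V}$. Let $s_1$ have the same pattern as $s$. Applying (I4) to the symmetric differences with $\{s(z')\le s(z)\}$ gives $\mathrm{dis}(s,s_1)\le C\varepsilon$.

In case (b), let $\mathcal S_1\subset\mathcal S_0$ be a $1/\nu$-net for the empirical $L_1$ distance on $\mathcal B_6$. It can be chosen with $\log|\mathcal S_1|\le C\mathcal V\log\nu$ [20, Theorem 2.6.7]. Let $s_1$ be the element closest to $s$, and put $k=|s_1-s|$. Applying (I4) to the classes $\{(s'-s)_+\}$ and $\{(s-s')_+\}$, $s'\in\mathcal S_0$, gives $\mathbb Ek(Z)\le C\varepsilon$. If the two rules order $(Z,Z')$ differently, then $|s(Z)-s(Z')|\le2\max(k(Z),k(Z'))$. Hence $\mathrm{dis}(s,s_1)\le8B\,\mathbb Ek(Z)$. ∎

### B.6 Proof of Theorem 7

Put $\bar p=\min(p,1-p)$. In each construction $F$ is fixed, $\mathbb E\eta=p$ and $|\eta-p|\le\bar p/2$. We set $dG=(\eta/p)\,dF$ and $dH=\{(1-\eta)/(1-p)\}\,dF$. Bounding Kullback–Leibler divergence by $\chi^2$ divergence shows that the laws of the data under $\eta$ and $\eta'$ have divergence at most $CN\|\eta-\eta'\|_2^2$.

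**Part (i).** Let $F$ be uniform on $[0,1]^2$ and let $\mathcal S_0$ consist of the two coordinates. With $\theta=cN^{-1/2}\le\bar p/4$, put
$$\eta_\pm(z)=p+(\bar p/2\pm\theta)(z_1-\tfrac12)+(\bar p/2\mp\theta)(z_2-\tfrac12).$$
Both coordinates are $\bar p/4$-curved under both hypotheses. Their criteria differ by
$$\pm\frac{2\theta}p\int_0^1(u-\tfrac12)\phi(u)\,du,$$
and this integral is positive. For small $c$, Pinsker's inequality shows that the two laws of the data are within $1/2$ in total variation. So any selector picks the worse coordinate with probability at least $1/4$ under one of the hypotheses.

**Parts (ii) and (iii).** Let $k=\lfloor\log_2M\rfloor$ and $\theta=c\sqrt{k/N}$. Let $Z=(Z_0,I,\varsigma)$ be uniform on $[0,1]\times\{1,\dots,k\}\times\{-1,1\}$. Take an integer $q\ge1$ and $\kappa$ with $4q\theta\le\kappa\le\bar p/4$. For $\omega\in\{-1,1\}^k$, put
$$\eta_\omega(Z)=p+b(Z_0)+\theta\,\omega_I\varsigma,\qquad b(x)=\kappa\Big(x-\frac12\Big)+\frac{\bar p}8\Big(\frac{\lceil qx\rceil}q-\frac{q+1}{2q}\Big).$$
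Let $\mathcal S_0=\{\eta_\omega\}$. The law of $\eta_\omega(Z)$ does not depend on $\omega$, and has a density bounded by $1/\kappa$. So $\eta_\omega$ is continuous, and it is $\kappa$-curved under hypothesis $\omega$.

Use (B.1) with $g=g_{\eta_\omega}$. Since ranks are uniform and $dg\ge\kappa\,da$, (A.2) shows that every rule $s$ satisfies, under hypothesis $\omega$,
$$p\{W_\phi(\eta_\omega)-W_\phi(s)\}=\mathbb ED(U_s,U_{\eta_\omega})\ge c\kappa\,d(s,\eta_\omega)^2 .$$

Suppose that $\omega_I\ne\omega'_I$. The two ranks of $Z$ then differ by
$$\tfrac12\,\mathrm{Leb}\{x:|b(x)-b(Z_0)|\le2\theta\}\ge\theta/\kappa,$$
because each linear piece of $b$ has length $1/q\ge4\theta/\kappa$. If also $Z_0\ge1/2$, the larger rank is at least $1/2$. By (A.2),
$$d(\eta_\omega,\eta_{\omega'})^2\ge c\,(\theta/\kappa)^2\,\mathrm{Ham}(\omega,\omega')/k,$$
where $\mathrm{Ham}$ is the Hamming distance.

Given an estimator $\hat s$, let $\hat\omega$ minimize $d(\hat s,\eta_\omega)$. This is a function of $\hat s$ alone, since $F$ is fixed. By the triangle inequality, the regret is at least $c(\theta^2/\kappa)\,\mathrm{Ham}(\hat\omega,\omega)/k$.

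Neighbouring hypotheses have divergence at most $CN\theta^2/k$. So they are within $1/2$ in total variation if the constant in $\theta$ is small. By Assouad's lemma [19, Theorem 2.12], $\mathbb E\,\mathrm{Ham}(\hat\omega,\omega)\ge k/4$ for some $\omega$. For that $\omega$, we have $\mathrm{Ham}(\hat\omega,\omega)\ge k/8$ with probability at least $1/7$. On this event the regret is at least $c\theta^2/\kappa$.

For (ii), take $q=1$, and replace $\kappa$ by $4\theta$ if $\kappa<4\theta$.

For (iii), take $q=\lceil\theta^{-\alpha}\rceil$ and $\kappa=4q\theta\le8\theta^{1-\alpha}$. This is at most $\bar p/4$ if the constant in $\theta$ is small enough, depending on $\alpha$. Then $\theta^2/\kappa\ge\theta^{1+\alpha}/8$. The jumps of $b$ have size $\bar p/(8q)$, so
$$Q_{\eta_\omega}(t)\le\min\{t/\kappa,\ 8t/\bar p+2/q\}.$$
Using the first bound for $t\le\theta$ and the second for $\theta\le t\le1$ gives $Q_{\eta_\omega}(t)\le Ct^\alpha$. ∎
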